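\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\XX}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\nvect}{\mathsf{N}}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Riesz's theorem for local vector measures]{A short proof of Riesz's theorem\\ for local vector measures}
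\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which functionals on a normed module over a ring of continuous functions come from a measure? Brena and Gigli proved that, over a Polish space, the tight ones do, and that the representing local vector measure is unique. We give a short proof of their theorem, including the formula for the total variation. The measure is read off from an operator on $\Lp^1$, whose existence amounts to a single inequality.

The proof uses Carath\'eodory's criterion and Dynkin's lemma, but no scalar representation theorem. It involves no compact sets, so the result holds on every metric space.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This note concerns the representation theorem on which Brena and Gigli \cite{BG24} base their theory of local vector measures. Let $\XX$ be a Polish space and let $\VV$ be a normed module over a suitable ring $\Rr\subseteq\Cb(\XX)$. A functional $F\in\VV'$ is tight if $F(f_nv)\to0$ whenever $v\in\VV$ and $f_n\searrow0$ in $\Rr$. Theorem 1.27 of \cite{BG24} says that every tight $F$ equals $\nvect(\XX)$ for exactly one local vector measure $\nvect$. It also says that the total variation $|\nvect|$ is given on open sets by
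\[
\mu_F(A)=\sup\{F(v):\|v\|\le1,\ \supp v\subseteq A\}.
\]
This is the result that allows differentials of BV functions and metric currents to be treated in \cite{BG24} as measures. We reprove it as Theorem \ref{thm:riesz} below.

\subsection*{The argument}
The original proof has three parts.
\begin{itemize}
\item[A)] The set function $\mu_F$ is shown to extend to a measure \cite[Lemma 1.26]{BG24}. Continuity from below and subadditivity each require an argument based on tightness.
\item[B)] For each Borel set $B$, the functional $\nvect(B)$ is defined as a limit along compact subsets and open supersets of $B$. One then checks that the limit exists, is independent of the choices, and is additive in $B$.
\item[C)] Uniqueness is deduced from the finiteness of the variation of an arbitrary local vector measure and the identity $|\nvect|(B)=\|\nvect(B)\|'$. These are established beforehand in a three-step proof, part of which is by contradiction \cite[Proposition 1.14]{BG24}.
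\end{itemize}
We do not try to show directly that $\mu_F$ is a measure. Instead we define a set function $\lambda$ by open coverings, in such a way that it is a measure for every $F\in\VV'$, tight or not. Tightness is then used once, to prove that
\[
|F(fv)|\le\|v\|\int|f|\dd\lambda\qquad\text{for all }f\in\Rr,\ v\in\VV.
\]
Thus $f\mapsto F(f\,\cdot\,)$ extends to a contraction $T:\Lp^1(\lambda)\to\VV'$, and $\nvect(B)\defeq T\chi_B$ is the required measure. The triangle inequality identifies its variation. Uniqueness follows directly from locality. The lemma in A) and the proposition in C) become consequences of the theorem (Corollary \ref{cor:iso}), and the construction in B) is not needed.

\subsection*{Earlier work}
The definitions and the statements, for Polish spaces, are those of \cite{BG24}, and we know of no other proof in this generality. Carath\'eodory's criterion is also used there, as is the splitting of a function by lattice operations, which is a case of the Riesz decomposition property. Outer measures defined by coverings go back to Carath\'eodory. Estimating a function through countable sums that dominate it is the idea of Stone's upper integral \cite{Sto48}. Passing from a dominated operator to a vector measure through $\Lp^1$ is classical, see \cite{Din66}. Our contribution is to combine these devices so that A), B) and C) can be bypassed.

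For section spaces of Banach bundles, integral representations of functionals were studied by Gierz \cite{Gie82} and Seda \cite{Sed84}. For $C(K;E)$, with $K$ compact and $E$ a Banach space, the result is Singer's theorem. Hensgen \cite{Hen96} gave a short proof of it from the Hahn--Banach theorem and the scalar Riesz theorem. We use neither of these, nor the Daniell--Stone theorem.

\section{The theory for metric spaces}
\subsection{Definitions and results}

Throughout, $(\XX,\dist)$ is a metric space, not necessarily complete or separable, and scalars are real. Besides the basic properties of $\Lp^1$, we use two textbook facts.
\begin{itemize}
\item[-] \emph{Carath\'eodory's construction and criterion} \cite[1.10, 1.11 and 11.16]{Fol99}. If $m\ge0$ is a function on the open sets with $m(\emptyset)=0$, then
\begin{equation}\label{eq:outer}
\lambda(E)\defeq\inf\Big\{\sum_{j=1}^\infty m(A_j):A_j\text{ open},\ E\subseteq\bigcup_{j=1}^\infty A_j\Big\}
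\end{equation}
is an outer measure. If moreover $\lambda(E)+\lambda(E')\le\lambda(E\cup E')$ whenever $\dist(E,E')>0$, then $\lambda$ is $\sigma$-additive on the Borel sets.
\item[-] \emph{Dynkin's lemma} \cite[Theorem 3.2]{Bil95}. A family of subsets of $\XX$ that contains the open sets, and is stable under complements and countable disjoint unions, contains the Borel sets.
\end{itemize}

The next four definitions come from \cite{BG24}.

\begin{defn}[Normed $\Rr$-modules]
Let $\Rr\subseteq\Cb(\XX)$ be a subring and sublattice containing the constants, such that the indicator of each open set is the pointwise limit of a nondecreasing sequence in $\Rr$. A normed $\Rr$-module is a normed space $\VV$ with a unital $\Rr$-module structure satisfying
\begin{equation}\label{eq:module}
\|f_1v_1+\dots+f_nv_n\|\le\max_i\|f_i\|_\infty\,\max_i\|v_i\|
\end{equation}
for all $v_i\in\VV$ and all $f_i\in\Rr$ with pairwise disjoint supports.
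\end{defn}

We fix such $\Rr$ and $\VV$, and write $(\VV',\|\cdot\|')$ for the dual Banach space. By \eqref{eq:module} with $n=1$ we have $\|fv\|\le\|f\|_\infty\|v\|$. Constant functions act as the corresponding scalars: this is algebra for rational constants, and follows by continuity for the others. Hence, for $F\in\VV'$, the formula
\[
(fF)(v)\defeq F(fv)
\]
defines a linear map $\Rr\ni f\mapsto fF\in\VV'$.

\begin{defn}[Supports]
For $v\in\VV$ and $A$ open, put
\[
\|v\|_{|A}\defeq\sup\{\|fv\|:f\in\Rr,\ \|f\|_\infty\le1,\ \supp f\subseteq A\}.
\]
The notation $\supp v\subseteq B$ means that $\|v\|_{|\XX\setminus C}=0$ for some closed set $C\subseteq B$.
\end{defn}

The seminorm $\|\cdot\|_{|A}$ increases with $A$. If $f\in\Rr$ vanishes on an open set $U$, then $gf=0$ for every $g$ supported in $U$, so $\|fv\|_{|U}=0$. In particular $\supp(fv)\subseteq\supp f$.

\begin{defn}[Local vector measures]
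A local vector measure is a map $\nvect$ from the Borel sets to $\VV'$ that is $\sigma$-additive in norm and satisfies
\[
\nvect(A)(v)=0\qquad\text{whenever $A$ is open and }\|v\|_{|A}=0.
\]
Its total variation $|\nvect|(B)$ is the supremum of $\sum_i\|\nvect(B_i)\|'$ over the finite Borel partitions $\{B_i\}_i$ of $B$.
\end{defn}

By $\sigma$-additivity, $\|\nvect(B_k)\|'\to0$ whenever the Borel sets $B_k$ decrease to $\emptyset$.

\begin{defn}[Tightness]
A functional $F\in\VV'$ is tight if $F(f_nv)\to0$ for all $v\in\VV$ and all sequences $\{f_n\}_n\subseteq\Rr$ decreasing pointwise to $0$. For any $F\in\VV'$ and $A$ open, put
\[
\mu_F(A)\defeq\sup\{F(v):\|v\|\le1,\ \supp v\subseteq A\}.
\]
\end{defn}

If $\XX$ is compact, every $F\in\VV'$ is tight by Dini's theorem.

\bigskip

We write $f\prec A$ if $f\in\Rr$, $0\le f\le1$ and $\supp f\subseteq A$. Given an open set $A$, choose $u_k\in\Rr$ with $u_k\nearrow\chi_A$, and put $\varphi_k^A\defeq(3u_k-1)^+\wedge1$ and $U_k^A\defeq\{u_k>2/3\}$. Since $\supp\varphi^A_k\subseteq\{u_k\ge1/3\}\subseteq A$, we have
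\begin{equation}\label{eq:cutoff}
\varphi_k^A\prec A,\qquad\varphi_k^A\nearrow\chi_A,\qquad\varphi_k^A=1\text{ on the open set }U_k^A,\qquad U_k^A\nearrow A.
\end{equation}
These cut-off functions are all that is needed for uniqueness.

\begin{lem}\label{lem:unique}
Let $\nvect$ be a local vector measure and let $F\defeq\nvect(\XX)$. Then:
\begin{enumerate}[label=\roman*)]
\item if $A$ is open and $\supp v\subseteq A$, then $F(v)=\nvect(A)(v)$; in particular $\mu_F(A)\le\|\nvect(A)\|'$;
\item $\nvect$ is determined by $F$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Let $C\subseteq A$ be closed with $\|v\|_{|\XX\setminus C}=0$. The sets $\XX\setminus C$ and $A\setminus C$ are open, so locality gives
\[
F(v)-\nvect(A)(v)=\nvect(\XX\setminus C)(v)-\nvect(A\setminus C)(v)=0.
\]

ii) Let $A$ be open and $v\in\VV$. By i), and then by locality on $U_k^A$,
\[
\nvect(A)(v)-F(\varphi_k^Av)=\nvect(A)\big((1-\varphi_k^A)v\big)=\nvect(A\setminus U_k^A)\big((1-\varphi_k^A)v\big).
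\]
Hence $\|\nvect(A)-\varphi_k^AF\|'\le\|\nvect(A\setminus U_k^A)\|'\to0$. So two local vector measures that agree on $\XX$ agree on the open sets, and by Dynkin's lemma on all Borel sets.
\end{proof}

\begin{thm}[Riesz's theorem for local vector measures]\label{thm:riesz}
Let $\VV$ be a normed $\Rr$-module over a metric space $\XX$, and let $F\in\VV'$ be tight. Then there is exactly one local vector measure $\nvect$ with $\nvect(\XX)=F$. Its total variation is a finite Borel measure, and
\[
|\nvect|(A)=\mu_F(A)\quad\text{for $A$ open},\qquad\quad|\nvect|(B)=\|\nvect(B)\|'\quad\text{for $B$ Borel}.
\]
\end{thm}
\begin{proof}
Uniqueness is Lemma \ref{lem:unique}.

\smallskip\noindent
\textsc{Step 1: a scalar measure.} For $A$ open, let
\[
m(A)\defeq\sup\Big\{\sum_{i=1}^n\|f_iF\|':f_1,\dots,f_n\prec A\text{ have pairwise disjoint supports}\Big\},
\]
and define $\lambda$ by \eqref{eq:outer}. If the $f_i$ are as above and $\|v_i\|\le1$, then $v\defeq\sum_if_iv_i$ has support in $\bigcup_i\supp f_i\subseteq A$, and $\|v\|\le1$ by \eqref{eq:module}. So $\sum_i(f_iF)(v_i)=F(v)\le\mu_F(A)$. Taking suprema, we get
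\begin{equation}\label{eq:chain}
\lambda(A)\le m(A)\le\mu_F(A)\le\|F\|'\qquad\text{for $A$ open}.
\end{equation}
If $\dist(E,E')>0$, choose disjoint open sets $U\supseteq E$ and $U'\supseteq E'$. For every open cover $\{A_j\}_j$ of $E\cup E'$, the definitions of $\lambda$ and $m$ give
\[
\lambda(E)+\lambda(E')\le\sum_j\big(m(A_j\cap U)+m(A_j\cap U')\big)\le\sum_jm(A_j).
\]
By Carath\'eodory's criterion, $\lambda$ is a finite measure on the Borel sets.

\smallskip\noindent
\textsc{Step 2: domination.} We claim that
\begin{equation}\label{eq:dom}
\|fF\|'\le\int|f|\dd\lambda\qquad\text{for every }f\in\Rr.
\end{equation}
Treating $f^+$ and $f^-$ separately, we may assume $f\ge0$. Fix $\varepsilon>0$. Take a simple Borel function $\sum_ia_i\chi_{B_i}\ge f$, with $a_i>0$ and with integral less than $\int f\dd\lambda+\varepsilon$. Cover each $B_i$ almost optimally in \eqref{eq:outer}, and give the sets of this cover the weight $a_i$. This yields open sets $A_j$ and numbers $c_j>0$ such that
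\[
f\le\sum_{j=1}^\infty c_j\chi_{A_j},\qquad\sum_{j=1}^\infty c_j\,m(A_j)\le\int f\dd\lambda+\varepsilon.
\]
By \eqref{eq:cutoff}, the functions
\[
g_k\defeq f\wedge\sum_{j=1}^kc_j\varphi_k^{A_j}\in\Rr
\]
increase pointwise to $f$. For fixed $k$, put $s_j\defeq\sum_{i=1}^jc_i\varphi_k^{A_i}$, with $s_0=0$, and $h_j\defeq c_j^{-1}(f\wedge s_j-f\wedge s_{j-1})$. Then $g_k=\sum_{j=1}^kc_jh_j$. Moreover $0\le h_j\le\varphi_k^{A_j}$, so $h_j\prec A_j$. Therefore, if $\|v\|\le1$,
\[
F(g_kv)\le\sum_{j=1}^kc_j\|h_jF\|'\le\sum_{j=1}^kc_j\,m(A_j)\le\int f\dd\lambda+\varepsilon.
\]
Since $f-g_k\searrow0$, tightness gives $F(g_kv)\to F(fv)$, and \eqref{eq:dom} follows.

\smallskip\noindent
\textsc{Step 3: the vector measure.} The closure of $\Rr$ in $\Lp^1(\lambda)$ contains the indicators of open sets by \eqref{eq:cutoff}, hence those of Borel sets by Dynkin's lemma. So $\Rr$ is dense, and by \eqref{eq:dom} there is a linear contraction $T:\Lp^1(\lambda)\to\VV'$ with $Tf=fF$ for $f\in\Rr$. Define
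\[
\nvect(B)\defeq T\chi_B.
\]
Then $\nvect(\XX)=F$ and $\|\nvect(B)\|'\le\lambda(B)$. Since $T$ is linear and continuous, $\nvect$ is $\sigma$-additive in norm. If $A$ is open and $\|v\|_{|A}=0$, then $\nvect(A)(v)=\lim_kF(\varphi_k^Av)=0$. Thus $\nvect$ is a local vector measure.

\smallskip\noindent
\textsc{Step 4: its variation.} For $B$ Borel, \eqref{eq:chain} gives
\[
\|F\|'\le\|\nvect(B)\|'+\|\nvect(\XX\setminus B)\|'\le\lambda(B)+\lambda(\XX\setminus B)=\lambda(\XX)\le\|F\|'.
\]
Equality must hold throughout, so $\|\nvect(B)\|'=\lambda(B)$ for every Borel set $B$. Consequently $|\nvect|=\lambda$. Finally, for $A$ open, \eqref{eq:chain} and Lemma \ref{lem:unique} give $\lambda(A)\le\mu_F(A)\le\|\nvect(A)\|'=\lambda(A)$.
\end{proof}

The results that accompany the theorem in \cite{BG24}, namely Proposition 1.14, Lemma 1.26 and the isometry of Corollary 1.29, now follow together.

\begin{cor}\label{cor:iso}
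For $F\in\VV'$ the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $F$ is tight;
\item $F=\nvect(\XX)$ for some local vector measure $\nvect$;
\item $\mu_F$ extends to a finite Borel measure.
\end{enumerate}
Every local vector measure satisfies $|\nvect|(B)=\|\nvect(B)\|'<\infty$ for all Borel sets $B$. The map $\nvect\mapsto\nvect(\XX)$ is a linear isometry from the local vector measures, normed by $|\nvect|(\XX)$, onto the tight functionals.
\end{cor}
\begin{proof}
By the theorem, i) implies ii) and iii). Each of ii) and iii) implies that $\mu_F(A_n)\to0$ whenever the open sets $A_n$ decrease to $\emptyset$; for ii), use Lemma \ref{lem:unique}. Now let $f_n\searrow0$ in $\Rr$ and $v\in\VV$. After scaling, $f_n\le1$ and $\|v\|\le1$. For $\varepsilon>0$, write $f_n=f_n\wedge2\varepsilon+(f_n-2\varepsilon)^+$. The second term is supported in $\{f_n>\varepsilon\}$, so
\[
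|F(f_nv)|\le2\varepsilon\|F\|'+\mu_F(\{f_n>\varepsilon\}).
\]
Letting $n\to\infty$ and then $\varepsilon\to0$ proves i). The remaining assertions follow by applying the theorem to the tight functional $\nvect(\XX)$.
\end{proof}

\subsection{Examples}

The first example shows that the scalar theorem is an output of the proof.

\begin{ex}
Let $\VV=\Rr$ with the supremum norm, and let $F\in\Rr'$ satisfy $F(f_n)\to0$ whenever $f_n\searrow0$. Writing $v=v^+-v^-$, we see that $F$ is tight. For the signed measure $\nu(B)\defeq\nvect(B)(1)$, the identity $(Th)(1)=\int h\dd\nu$ holds for simple $h$, hence for all bounded Borel $h$. In particular $F(f)=\int f\dd\nu$ for $f\in\Rr$. This is the Daniell--Stone theorem for $\Rr$, and for $\XX$ compact and $\Rr=C(\XX)$ it is Riesz's theorem.\fr
\end{ex}

The second explains why Step 1 starts from $m$ rather than from $\mu_F$.

\begin{ex}
Let $\XX=\NN$, and let $\Rr$ consist of the eventually constant sequences. Let $\Rr$ act on $\VV=\RR$ by $f\cdot v\defeq(\lim f)v$. Among functions with pairwise disjoint supports at most one has nonzero limit, so \eqref{eq:module} holds. For $v\ne0$ we have $\supp v\subseteq A$ exactly when $A$ is infinite. If $F$ is the identity, which is not tight, then $\mu_F$ takes the value $1$ on the even numbers, on the odd numbers and on $\NN$. So, for general $\Rr$, superadditivity of $\mu_F$ on separated open sets does not follow from the module axioms alone, whereas $m$ has this property by definition.\fr
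\end{ex}

\end{document}
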